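\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qp}{\mathbb{Q}_+}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\Reach}{\mathsf{Reach}}
\newcommand{\Cover}{\mathsf{Cover}}

\title{A Short Proof of the Dichotomy for\\ Fixed-Dimensional Continuous VASS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Continuous VASS (CVASS) relax vector addition systems with states by letting each update be scaled by a fraction in $(0,1]$. Ajdar\'ow, Balasubramanian and Orlikowski recently established a dichotomy for CVASS with rational updates. Reachability and coverability are in $\AC^1$ in dimension 1 and $\NP$-complete in every fixed dimension $d\ge 2$. This holds under unary and binary encoding, with or without non-negativity constraints, and acyclic systems suffice for hardness.

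In this paper, we give a short proof of the whole dichotomy. In dimension 1, a single lemma with explicit firing fractions turns all variants into one longest-path computation. In dimension 2, a single chain of states, with at most two transitions between neighbours and no decrements, is hard for all variants at once.

Finally, we recover their results on integer updates. In particular, hardness in dimension 3 follows from the same chain, with no need to simulate zero-tests.
\end{abstract}

\section{Introduction}

A vector addition system with states (VASS) is a finite automaton whose transitions add vectors to a tuple of counters, which must stay non-negative. Reachability in VASS is Ackermann-complete~\cite{LS19,Leroux21,CO21}, so in verification one often works with a cheaper relaxation. In a \emph{continuous} VASS (CVASS), a transition may be fired with any fraction $\alpha\in(0,1]$, and it then adds $\alpha$ times its vector. The counters either remain non-negative (the $\Qp$-semantics) or are unconstrained (the $\Q$-semantics). Blondin and Haase showed that this relaxation brings reachability down to $\NP$~\cite{BH17}.

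Ajdar\'ow, Balasubramanian and Orlikowski~\cite{ABO26} asked what happens when the number of counters is fixed. They considered eight problems: reachability or coverability, under either semantics, with unary or binary numbers. Their main result places all eight in $\AC^1$ for one counter and shows that all eight are $\NP$-complete for two or more, even on acyclic systems.

Our contribution is a simpler proof of this result. For one counter, the argument of~\cite{ABO26} reduces one semantics to the other by a case analysis, characterizes reachability through paths and pumpable cycles, and tests three separate conditions. We only determine when a \emph{fixed path} carries a run, for both semantics together, by writing down the fractions (Lemma~\ref{lem:path}). The algorithm is then one repeated squaring of a matrix. This also repairs a step of the original argument (Remark~\ref{rem:gap}). For two counters, the reduction of~\cite{ABO26} starts from bounded-occurrence 3-SAT and uses an assignment gadget and a clause gadget. We start from exact cover, which needs neither gadget and comes down to one equation (Lemma~\ref{lem:sum}). Our instance has only non-negative updates and serves all eight problems without modification.

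Several of our ingredients come from earlier work. The $\mathsf{NC}^2$ algorithm of Blondin, Leys, Mazowiecki, Offtermatt and P\'erez for one counter~\cite{BLMOP23} already tracks the sum of the positive updates of a path and the signs of its first and last non-zero updates. Max-plus squaring in $\AC^1$ is classical; see~\cite{Cook85,SSZ25}. Reciprocals of primes are central to~\cite{ABO26}. Before that, Wojtczak~\cite{Woj18} used them to prove that subset sum with rational weights is strongly $\NP$-complete, by way of several variants of 3-SAT. Dehouche~\cite[Section 9]{Deh26} has a reduction from exact cover by 3-sets to a budgeted path problem, in which each element receives a prime larger than the number of sets. Lemma~\ref{lem:sum} is an encoding of this kind, which we prove from scratch and which needs no such bound on the primes. The updates $(w,1-w)$, which force full firing, are taken from~\cite{ABO26}.

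Finally, \cite{ABO26} also treats integer updates, and we reprove those results. The only one needing a further construction is unary hardness in dimension 3. There, an intermediate model with zero-tests and their subsequent elimination are replaced by one summation, in the spirit of the controlling counter of~\cite{CO21}.

\section{Preliminaries}

\paragraph{Basic Notions.}
We write $[n]=\{1,\dots,n\}$ and compare vectors componentwise. A rational number is given by its numerator and denominator, both in unary or both in binary.

\paragraph{Continuous Vector Addition Systems with States.}
A $d$-CVASS $\M=(Q,T)$ has a finite set $Q$ of states and a finite set $T\subseteq Q\times\Q^d\times Q$ of transitions. It is \emph{acyclic} if its graph of states and transitions is acyclic. Paths in a graph may be empty and may repeat vertices. A \emph{configuration} $p(\bu)$ consists of $p\in Q$ and $\bu\in\Q^d$. Firing a transition $(p,\bw,q)$ with a rational \emph{fraction} $\alpha\in(0,1]$ leads from $p(\bu)$ to $q(\bu+\alpha\bw)$; we call $\bw$ its \emph{update}. A finite sequence of firings is a \emph{$\Q$-run}. It is a \emph{$\Qp$-run} if all its configurations are non-negative.

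\paragraph{Reachability and Coverability.}
Given a $d$-CVASS and configurations $p(\bu)$ and $q(\bv)$, the problem $d$-$\Reach_{\Q}$ asks for a $\Q$-run from $p(\bu)$ to $q(\bv)$. The problem $d$-$\Cover_{\Q}$ asks for one from $p(\bu)$ to some $q(\bv')$ with $\bv'\ge\bv$. Asking for $\Qp$-runs gives $d$-$\Reach_{\Qp}$ and $d$-$\Cover_{\Qp}$. In these last two we assume $\bu,\bv\ge 0$. This loses nothing: negative entries of a target to be covered can be replaced by $0$, and any other negative entry makes the instance trivial.

The class $\AC^1$ is given by logspace-uniform Boolean circuits of polynomial size, logarithmic depth and unbounded fan-in; $\AC^0$ is its constant-depth analogue. The dichotomy of~\cite{ABO26} consists of the following two theorems.

\begin{theorem}\label{thm:one}
The problems $1$-$\Reach$ and $1$-$\Cover$ are in $\AC^1$, under both semantics and both encodings.
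\end{theorem}

\begin{theorem}\label{thm:two}
For every $d\ge2$, the problems $d$-$\Reach$ and $d$-$\Cover$ are $\NP$-complete, under both semantics and both encodings. Hardness holds for acyclic CVASS.
\end{theorem}

The next theorem collects the results of~\cite{ABO26} on integer updates.

\begin{theorem}\label{thm:int}
For CVASS with integer updates, $d$-$\Reach$ and $d$-$\Cover$ are
\begin{enumerate}
\item[(a)] $\NL$-complete in unary and in $\AC^1$ in binary, for $d=1$ and both semantics;
\item[(b)] $\NP$-complete in binary, for $d\ge2$ and both semantics;
\item[(c)] $\NP$-complete in unary and in binary, for $d\ge3$ and the $\Qp$-semantics.
\end{enumerate}
The $\NP$-hardness holds for acyclic CVASS.
\end{theorem}

We use the following published facts.
\begin{itemize}
\item Reachability in CVASS with binary integer data is in $\NP$, under both semantics and in any dimension~\cite[Section IV]{BH17}. As in~\cite{ABO26}, this supplies the $\NP$ upper bounds.
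\item Addition and comparison of two binary integers are in $\AC^0$, and logspace-computable functions are in $\AC^1$~\cite{Vollmer}. The product of a list of binary integers is computable in $\AC^1$~\cite{HAB02}.
\item \emph{Exact cover by 3-sets} is $\NP$-complete~\cite[Problem SP2]{GJ79}: given three-element sets $S_1,\dots,S_m\subseteq[n]$, is there $J\subseteq[m]$ such that each $e\in[n]$ lies in $S_j$ for exactly one $j\in J$?
\item The $n$-th prime is $O(n\log n)$ (Chebyshev; see~\cite{HW}).
\end{itemize}

\begin{remark}\label{rem:normal}
For upper bounds it is enough to treat reachability with integer data, by two routine steps also found in~\cite{ABO26}.

To reduce coverability to reachability, add a zero transition from $q$ to a fresh target state. Give that state, for each counter, a loop that subtracts $1$ from it. Fired with suitable fractions, these loops discard any surplus.

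To remove denominators, multiply the updates, $\bu$ and $\bv$ by the product of all denominators. This rescales runs without changing their fractions. Each new number is a numerator times the remaining denominators, so its binary form is computable in $\AC^1$. For a unary 1-CVASS with integer updates, only the two denominators of $\bu$ and $\bv$ occur. In that case the numbers stay polynomially bounded and logarithmic space suffices.
\end{remark}

Membership in $\NP$ is thus settled throughout. Section~\ref{sec:one} proves Theorems~\ref{thm:one} and~\ref{thm:int}(a), Section~\ref{sec:two} proves Theorems~\ref{thm:two} and~\ref{thm:int}(b), and Section~\ref{sec:three} proves Theorem~\ref{thm:int}(c).

\section{Upper Bounds for 1-CVASS}\label{sec:one}

By Remark~\ref{rem:normal}, we have to decide whether $p(x)$ reaches $q(y)$ in a 1-CVASS $\M$, where $x$, $y$ and all updates are integers. We may assume that $\Delta:=y-x\ge0$. Otherwise, replace each transition $(r,w,s)$ by $(s,-w,r)$ and swap source and target; this reverses all runs, under either semantics. We proceed in two stages, first for one path and then for all paths.

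\subsection*{Stage 1: Characterizing Runs along a Fixed Path}

The \emph{gain} of a path is the sum of its positive updates.

\begin{lemma}\label{lem:path}
Let $\pi$ be a path from $p$ to $q$ with gain $G$. There is a run from $p(x)$ to $q(y)$ along $\pi$ iff one of the following holds.
\begin{enumerate}
\item[(i)] All updates of $\pi$ are zero, and $\Delta=0$.
\item[(ii)] $\pi$ has a positive update and no negative one, and $G\ge\Delta>0$.
\item[(iii)] $\pi$ has a negative update, and $G\ge\Delta+1$. Under the $\Qp$-semantics, moreover, the first non-zero update is positive if $x=0$, and the last non-zero update is negative if $y=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose there is such a run. It raises the counter by at most $G$, so $\Delta\le G$. Recall that fractions are non-zero. If there is no negative update, then $\Delta=0$ exactly when all updates are zero, which gives (i) or (ii). If there is one, then $\Delta<G$, and hence $G\ge\Delta+1$. The remaining conditions in (iii) hold because a non-negative counter can neither decrease from $0$ nor increase to $0$.

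For the converse, use the fraction $1$ throughout in case (i), and $\Delta/G$ throughout in case (ii). The counter never decreases, so these runs are valid under both semantics.

In case (iii), let $-N$ be the sum of the negative updates. Fire
\[
\text{the negative updates with fraction }\frac1{GN},\qquad
\text{all others with fraction }\frac{\Delta+1/G}{G}.
\]
Both fractions lie in $(0,1]$, since $N\ge1$ and $G\ge\Delta+1\ge1$. In total we subtract $1/G$ and add $\Delta+1/G$, so this is a $\Q$-run to $q(y)$.

Now consider the $\Qp$-semantics. If $x\ge1$, then $x$ alone pays for the total loss of $1/G$, and the counter stays non-negative. If $x=0<y$, the loss is paid for by the first non-zero update, which is positive and adds at least $\Delta/G\ge1/G$. If $x=y=0$, we choose other fractions. Let $k\ge2$ be the number of non-zero updates. Being integers, they can each move the counter by any rational amount in $(0,1]$ in the direction of their sign. Let the first raise it to $1/2$, and let each of the next $k-2$ move it by $1/(2k)$. The counter stays in $(0,1)$, and the last one, which is negative, takes it to $0$.
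\end{proof}

\begin{remark}\label{rem:gap}
For $x<y$, the characterization in the arXiv version of~\cite{ABO26} (Section 3, Stage 2) asks for a cycle with a positive update, or for a path on which the sum of \emph{all} updates is at least $y-x$. This misses some runs. A single path with updates $2,-2$ has sum $0$ and no cycle, yet the fractions $1,\frac12$ lead from $0$ to $1$. Using the gain avoids the problem, and the $\AC^1$ bound stands.
\end{remark}

\subsection*{Stage 2: Finding a Path of Large Gain}

Apart from a few signs, Lemma~\ref{lem:path} only asks for a large gain. We therefore need the following standard fact.

\begin{lemma}\label{lem:long}
Given a directed graph with non-negative integer weights, vertices $s,t$ and an integer $k\ge0$, one can decide in $\AC^1$ whether some path from $s$ to $t$ has weight at least $k$. If the numbers are polynomially bounded, the problem is in $\NL$.
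\end{lemma}

\begin{proof}
For $\NL$, guess the path edge by edge and store its weight, truncated at $k$.

For $\AC^1$, let $h$ be the number of vertices. Let $D_j[u,v]$ be the largest weight of a path from $u$ to $v$ with at most $2^j$ edges, or $-\infty$ if there is none. The matrix $D_0$ is read off the graph, and
\[
D_{j+1}[u,v]=\max_z\,\bigl(D_j[u,z]+D_j[z,v]\bigr).
\]
Each round is in $\AC^0$, as a maximum is found by comparing all pairs in parallel. The entries keep polynomially many bits, so $D:=D_{\lceil\log_2h\rceil}$ is computable in $\AC^1$.

If some vertex $v$ has $D[s,v]\ge0$, $D[v,v]>0$ and $D[v,t]\ge0$, we accept: repeating a cycle at $v$ gives arbitrarily heavy paths from $s$ to $t$. Otherwise, every simple cycle on a path from $s$ to $t$ has weight $0$ and can be deleted. Then only simple paths matter, and we accept iff $D[s,t]\ge k$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:one} and~\ref{thm:int}(a)]
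The \emph{type} of a path records whether it has a negative update, and the signs of its first and last non-zero updates, if any. There are six types. Once the semantics, $x$ and $y$ are given, Lemma~\ref{lem:path} either rules out a type $\tau$, or says that a path of type $\tau$ carries a run iff its gain is at least a threshold $k_\tau\in\{\Delta,\Delta+1\}$.

Build, in logarithmic space, a graph whose vertices are the pairs of a state and a type. For each transition $(r,w,r')$ and each type $\tau$, add an edge of weight $\max(w,0)$ from $(r,\tau)$ to $(r',\tau')$, where $\tau'$ is the type obtained by appending $w$ to a path of type $\tau$. Let $\tau_0$ be the type of the empty path. Paths from $(p,\tau_0)$ to $(q,\tau)$ correspond to paths of type $\tau$ from $p$ to $q$ in $\M$, with weight equal to gain. So reachability is a disjunction of at most six instances of Lemma~\ref{lem:long}.

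With Remark~\ref{rem:normal}, this gives $\AC^1$ in general and $\NL$ for unary integer updates. For $\NL$-hardness, take all numbers to be $0$, which is graph reachability.
\end{proof}

\section{Lower Bounds for 2-CVASS}\label{sec:two}

The main result of this section is the following.

\begin{theorem}\label{thm:hard2}
Under both semantics, $2$-$\Reach$ and $2$-$\Cover$ are $\NP$-hard for acyclic unary CVASS with updates in $[0,1]^2$.
\end{theorem}

Writing the numbers in binary gives hardness for binary encoding, and adding unused counters gives it for every $d\ge2$. This proves Theorem~\ref{thm:two}. Removing denominators as in Remark~\ref{rem:normal} then proves Theorem~\ref{thm:int}(b).

We prove Theorem~\ref{thm:hard2} in two stages. The first writes exact cover as an equation, and the second lets a CVASS check it.

\subsection*{Stage 1: Encoding Exact Cover by a Sum}

Let $S_1,\dots,S_m\subseteq[n]$ be an instance of exact cover by 3-sets, and let $p_1,\dots,p_n$ be the first $n$ odd primes. Put $K=m+n$ and define sets $W_1,\dots,W_K$ by
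\[
W_j=\Bigl\{0,\ \sum_{e\in S_j}\frac1{p_e}\Bigr\}\quad(j\in[m]),
\qquad
W_{m+e}=\Bigl\{1-\frac1{p_e}\Bigr\}\quad(e\in[n]).
\]
All these numbers lie in $[0,1]$, because $\frac13+\frac15+\frac17<1$. Their denominators are at most $p_n^3$, so they can be written in unary in polynomial time.

\begin{lemma}\label{lem:sum}
An exact cover exists iff there are $w_1\in W_1,\dots,w_K\in W_K$ with $w_1+\dots+w_K=n$.
\end{lemma}

\begin{proof}
Choosing the $w_i$ amounts to choosing the set $J=\{j\in[m]:w_j\ne0\}$. If $c_e$ is the number of $j\in J$ with $e\in S_j$, then
\[
w_1+\dots+w_K-n=\sum_{e=1}^n\frac{c_e-1}{p_e}.
\]
For an exact cover, the right-hand side is $0$. Conversely, suppose it is $0$. Multiplying by $p_1\cdots p_n$ and reducing modulo $p_e$ shows that $p_e$ divides $c_e-1$, so $c_e\ne0$. Hence no summand is negative. All summands therefore vanish, and $J$ is an exact cover.
\end{proof}

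\subsection*{Stage 2: Checking the Sum with Two Counters}

\begin{proof}[Proof of Theorem~\ref{thm:hard2}]
Take states $s_0,\dots,s_K$ and the transitions
\[
s_{i-1}\xrightarrow{\ (w,\ 1-w)\ }s_i\qquad(i\in[K],\ w\in W_i).
\]
The source is $s_0(0,0)$ and the target is $s_K(n,m)$. No update has a negative entry, so the two semantics agree.

If an exact cover exists, take the $w_i$ from Lemma~\ref{lem:sum} and fire the corresponding transitions with fraction $1$. This reaches $s_K(n,K-n)$, which is the target.

Conversely, consider a run that covers the target, and let its $i$-th step use $w_i\in W_i$ with fraction $\alpha_i$. That step raises the sum of the two counters by $\alpha_i$. The final sum is thus at most $K=n+m$, while covering requires at least $n+m$. So every $\alpha_i$ is $1$, and the run ends exactly in $(n,m)$. The first counter gives $w_1+\dots+w_K=n$, and an exact cover exists by Lemma~\ref{lem:sum}.

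Hence reaching the target and covering it are both equivalent to the existence of an exact cover.
\end{proof}

This completes the proof of the dichotomy.

\section{Lower Bounds for 3-CVASS (with Integer Updates)}\label{sec:three}

As in Section~\ref{sec:two}, the following result extends to binary encoding and to higher dimensions, and so yields Theorem~\ref{thm:int}(c).

\begin{theorem}\label{thm:hard3}
The problems $3$-$\Reach_{\Qp}$ and $3$-$\Cover_{\Qp}$ are $\NP$-hard for acyclic unary CVASS with integer updates.
\end{theorem}

The third counter will hold fuel, which arrives one unit per round. Fuel is worth less in each later round, so the target can only be met by spending every unit at once.

\begin{proof}
Keep the sets $W_1,\dots,W_K$. Put $\lambda_i=K+1-i$ and $\Lambda=1+2+\dots+K=\lambda_1+\dots+\lambda_K$. For $i\in[K]$ and $a/b\in W_i$ in lowest terms, take the transitions
\[
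s_{i-1}\xrightarrow{\ (0,\,0,\,1)\ }r_i\xrightarrow{\ (a,\ \lambda_ib-a,\ -b)\ }s_i .
\]
All entries are integers of polynomial magnitude. The source is $s_0(0,0,0)$ and the target is $s_K(n,\Lambda-n,0)$. Firing the second transition with fraction $\alpha$ adds $f_i\cdot(w_i,\lambda_i-w_i,-1)$, where $w_i=a/b$ and $f_i=\alpha b$. The first two counters never decrease, since $0\le w_i\le1\le\lambda_i$.

If $w_1+\dots+w_K=n$, use the fractions $1$ and $1/b$ in each round. Then every $f_i$ is $1$, and we get a $\Qp$-run to the target.

Conversely, take a $\Qp$-run that covers the target. The third counter is non-negative at $s_i$, so $f_1+\dots+f_i\le i$. The final sum of the first two counters is therefore
\[
\sum_{i=1}^K\lambda_if_i=\sum_{i=1}^K(f_1+\dots+f_i)\le\sum_{i=1}^Ki=\Lambda .
\]
Covering forces equality. Hence every $f_i$ is $1$, and the first counter ends exactly at $n$. This means $w_1+\dots+w_K=n$, and Lemma~\ref{lem:sum} concludes the proof.
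\end{proof}

\section{Conclusion}

We have derived the dichotomy of~\cite{ABO26}, and its companions for integer updates, from two elementary observations. With one counter, only the gain of a path and a few signs matter. With two counters, a chain of increments can check a sum that encodes exact cover. We do not settle the cases left open in~\cite{ABO26}, namely unary integer updates in dimension 2 under the $\Qp$-semantics, and in fixed dimension $d\ge2$ under the $\Q$-semantics.

\end{document}
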